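\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title{Dynamics of Long-Ranged L\'evy Spin-Glasses at all temperatures: \\
exact hierarchy of the slow relaxation times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Metropolis dynamics of the one-dimensional long-ranged spin-glass of $L$ spins, and of its Dyson hierarchical version, with L\'evy couplings of index $1<\mu<2$ decaying as $r^{-\sigma}$. We prove that for $2^{k-1}\le n<2^k$ the barrier of the $n$-th relaxation time is twice the $k$-th largest coupling, up to an error $L^{\max(1/2,2-\mu\sigma)+o(1)}$. This holds for all $n$ at once, and uniformly in the temperature down to zero. For $\sigma>2/\mu-1/\mu^2$, this establishes the barrier exponent $\psi=1/\mu$ predicted by real-space renormalization. In this region we also obtain the limit laws of the barriers and the exact prefactors of the slowest relaxation times. For smaller $\sigma$ we prove $1/\mu\le\psi\le2-\mu\sigma$. The value $\psi=d/\mu$ conjectured for the short-ranged model in dimension $d\ge2$ is proved for $\mu<d/(d-1)$.
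\end{abstract}

\maketitle

\section{Introduction}

At low temperature $T=1/\beta$, a spin-glass reaches equilibrium by thermal activation. In the droplet scaling theory \cite{FH}, a sample of size $L$ needs a time $e^{\beta B(L)}$, where the barrier grows as $B(L)\sim L^\psi$. The exponent $\psi$ is hard to determine, even for the one-dimensional model with couplings decaying as $r^{-\sigma}$ \cite{KAS}. For Gaussian couplings, the low-temperature phase of this model has recently been shown to exist and to break replica symmetry \cite{Franz,FPR}, but the numerical studies of its dynamics \cite{MG,Billoire} do not agree with each other or with renormalization \cite{M14,M16}.

Monthus \cite{M14} has constructed a hierarchy of relaxation times by an approximate block renormalization near zero temperature. For L\'evy couplings of index $1<\mu<2$, the tail of the renormalized barrier distribution gives the prediction
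\begin{equation}
\psi=\frac1\mu .
\end{equation}
As observed in \cite{M14}, this is the scale of the largest coupling, which suggests $\psi=d/\mu$ for the short-ranged model. However, a strong bond only gives a lower bound on the relaxation time. Since the renormalization keeps two states per block, it cannot exclude deeper valleys built from the discarded states. Such collective valleys do exist in the Sherrington-Kirkpatrick model, where their depth is extensive \cite{Sellke}.

The closest rigorous work is that of Gheissari and Grant \cite{GG} on the fully connected L\'evy model \cite{CB} with $\mu<1$. They show that the slow variables are the pairs of spins joined by the strongest bonds, and they compute the transition rates between the corresponding valleys. For $\mu<1$ a few bonds dominate the total energy. For $\mu>1$, on the contrary, the largest coupling $L^{1/\mu}$ is much smaller than the total energy. The standard bound on collective barriers is then the maximal interaction across a cut \cite{BKMP}. It scales as $L^{1+1/\mu-\sigma}$, and so is useless for $\sigma\le1$.

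In the present paper, we show that this maximum over configurations can be replaced by a free-energy of interaction between blocks. We then bound this free-energy uniformly in the temperature. This gives the slow part of the spectrum sample by sample, without any renormalization hypothesis.

Section \ref{sec_model} contains the definitions and the results, and section \ref{sec_tools} recalls standard tools. The bound on collective barriers is derived for arbitrary couplings in section \ref{sec_bound}, and is evaluated for L\'evy couplings in section \ref{sec_capped}. The hierarchy of relaxation times is obtained in section \ref{sec_hierarchy}, and the statistics of barriers in section \ref{sec_stat}. Section \ref{sec_conclusion} states what remains open.

\section{Models and notations}
\label{sec_model}

\subsection{Long-ranged chain and Dyson hierarchical model}

We consider $L=2^N$ spins $S_i=\pm1$ with the energy
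\begin{equation}
U(S)=-\sum_{i<j}J_{ij}S_iS_j,\qquad J_{ij}=\Delta_{ij}\epsilon_{ij},\qquad \E\, e^{iu\epsilon_{ij}}=e^{-|u|^\mu},\qquad 1<\mu<2 .
\end{equation}
The $\epsilon_{ij}$ are independent. Their density decays as $A_\mu|\epsilon|^{-1-\mu}$, with $A_\mu=\Gamma(1+\mu)\sin(\pi\mu/2)/\pi$.

A {\it block} is an interval $\{p\ell+1,\dots,(p+1)\ell\}$ whose size $\ell$ is a power of two. For the chain, $\Delta_{ij}=|i-j|^{-\sigma}$. For the Dyson model, $\Delta_{ij}=2^{-n\sigma}$ when the smallest block containing $i$ and $j$ has size $2^{n+1}$. We set $s=\mu\sigma$ and $w_{ij}=\Delta_{ij}^\mu$, and we assume $s>1$, so that the energy is extensive. The region of positive droplet exponent $\theta=2/\mu-\sigma$ studied in \cite{M14,Mstatic} is $1<s<2$. We only use two properties shared by both models:
\begin{equation}
w_{ij}\le 2^s|i-j|^{-s},\qquad\qquad w_{ij}\ge\ell^{-s}\ \text{ if $i,j$ lie in one block of size $\ell$.}
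\label{geom}
\end{equation}
In particular $\sum_jw_{ij}\le C$. Here and below, $C$ denotes constants independent of $L$ and $T$, and ``w.h.p.'' means with a probability over the couplings that tends to one as $L\to\infty$.

\subsection{Metropolis dynamics and relaxation spectrum}

Each spin flips with the rate $\min(1,e^{-\beta\Delta U})$. Let $\pi\propto e^{-\beta U}$ be the Boltzmann measure, and let $-{\cal H}$ be the generator. The operator ${\cal H}$ is self-adjoint in $L^2(\pi)$, with the quadratic form
\begin{equation}
{\cal E}(h)=\sum_{\{S,S'\}}\min[\pi(S),\pi(S')]\,[h(S)-h(S')]^2 ,
\label{dirichlet}
\end{equation}
where $S$ and $S'$ differ by one flip. Its eigenvalues $0=E_0<E_1\le\dots\le E_{2^L-1}\le 2L$ define the relaxation times and the barriers
\begin{equation}
t_n=\frac1{E_n},\qquad B_n=T\ln t_n .
\end{equation}
We write $B_n(U)$ when the energy has to be specified, and $\|V\|=\max_S|V(S)|$.

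\subsection{Statement of the results}

Let $J_{(1)}>J_{(2)}>\dots$ be the ordered values of the $|J_{ij}|$, and let
\begin{equation}
\gamma=\max\left(\frac12,\,2-\mu\sigma\right).
\end{equation}
Fix any $\varepsilon>0$ and $T_0<\infty$. The following statements hold for both models.

(i) {\it Full hierarchy.} For every $\sigma>1/\mu$, w.h.p. one has
\begin{equation}
2J_{(k)}-L^{1/2+\varepsilon}\ \le\ B_n\ \le\ 2J_{(k)}+L^{\gamma+\varepsilon}\qquad\text{for }2^{k-1}\le n<2^k,
\label{main}
\end{equation}
simultaneously for all $1\le k\le L$ and all $0<T\le T_0$. The bounds thus also apply to the limit $T\to0$ at fixed $L$ considered in \cite{M14}.

The next two statements require $\gamma<1/\mu$, that is
\begin{equation}
\sigma>\sigma_*(\mu)\equiv\frac2\mu-\frac1{\mu^2}.
\label{region}
\end{equation}
Note that $1/\mu<\sigma_*<1<2/\mu$.

(ii) {\it Exact prefactors.} Fix $k$. Choose one end of each of the $k-1$ strongest bonds, and let $\pi_\tau$ be the measure $\pi$ conditioned on the values $\tau\in\{\pm1\}^{k-1}$ of these spins. If $(i,j)$ is the $k$-th strongest bond, set
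\begin{equation}
f=\frac{S_i+{\rm sgn}(J_{ij})S_j}2,\qquad \rho_\tau=\frac{2\,\pi_\tau(f=0)}{{\rm Var}_{\pi_\tau}(f)} .
\label{rho}
\end{equation}
Then w.h.p., for all $0<T\le T_0$, the eigenvalues $E_n$ with $2^{k-1}\le n<2^k$ are the numbers $\rho_\tau$ in increasing order, up to a relative error at most $\exp(-\beta L^{1/\mu}/\ln L)$.

(iii) {\it Limit laws.} Let $\Gamma_L=2(\sum_{i<j}w_{ij})^{1/\mu}$, which is of order $L^{1/\mu}$. For fixed $2^{k-1}\le n<2^k$ and $x>0$,
\begin{equation}
\lim_{L\to\infty}\Prob(B_n\le x\Gamma_L)=e^{-y}\sum_{p=0}^{k-1}\frac{y^p}{p!},\qquad y=\frac{2A_\mu}{\mu\,x^\mu},
\label{law}
\end{equation}
and $B_n-2J_{(k)}$ remains bounded in probability. Both properties are uniform in $0<T\le T_0$.

\section{Reminder on standard tools}
\label{sec_tools}

\subsection{L\'evy couplings as Gaussian couplings of random width}

For each bond $e$, one may write \cite{ST}
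\begin{equation}
J_e=a_eg_e,\qquad a_e=\Delta_e\sqrt{\xi_e},\qquad \E\, e^{-u\xi_e}=e^{-(2u)^{\mu/2}},
\end{equation}
where $g_e$ is a standard Gaussian and all variables are independent. Markov's inequality applied to $1-e^{-u\xi}$ and to $e^{-u\xi}$ gives, for all $x>0$,
\begin{equation}
\Prob(a_e>x)\le Cw_ex^{-\mu},\qquad \Prob(a_e\le x)\le \exp(-w_ex^{-\mu}/C).
\label{tails}
\end{equation}
Since $\xi$ is stable of index $\mu/2>1/2$, any set of bonds satisfies
\begin{equation}
\E\Big(\sum_e a_e^2\Big)^{1/2}\le C\Big(\sum_e w_e\Big)^{1/\mu}.
\label{stable}
\end{equation}

The probabilities $\Prob(2|J_e|>x\Gamma_L)$ tend to zero uniformly in $e$, and their sum tends to the number $y$ of Eq. \ref{law}. So the points $2|J_e|/\Gamma_L$ converge to the Poisson process of intensity $2A_\mu x^{-1-\mu}dx$. In particular, for each fixed $p$, w.h.p.
\begin{equation}
J_{(p)}-J_{(p+1)}\ge L^{1/\mu}/\ln L .
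\label{spacing}
\end{equation}

\subsection{Concentration inequalities}

We use three facts that can be found in \cite{BLM}. First, a function of standard Gaussians with Lipschitz constant one exceeds its mean by $u$ with probability at most $e^{-u^2/2}$. Second, a sum $Y$ of independent variables in $[0,R]$ satisfies $\E e^{Y/R}\le e^{2\E Y/R}$, so that
\begin{equation}
\Prob(Y>2\E Y+uR)\le e^{-u}.
\label{chernoff}
\end{equation}
We take $u=\ln L$ in the first bound and $u=\ln^2L$ in the second, which allows union bounds over any power of $L$ events.

The third fact is the Sudakov-Fernique comparison. Let $V=\sum a_{ij}g_{ij}S_iS_j$ run over a set of bonds with fixed widths, and let $y_i^2$ be the sum of the $a_{ij}^2$ over the bonds of this set that touch $i$. Then $\E[V(S)-V(S')]^2\le\sum_iy_i^2(S_i-S_i')^2$. The comparison with independent Gaussian fields of widths $y_i$ gives $\E\max V\le\sum_iy_i$. Since $\min V\le0\le\max V$, we get
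\begin{equation}
\E\|V\|\le2\sum_iy_i .
\label{supnorm}
\end{equation}

\subsection{Bounds on eigenvalues}

The min-max principle applied to Eq. \ref{dirichlet}, with unnormalized weights $e^{-\beta U}$, gives
\begin{equation}
|B_n(U)-B_n(U')|\le2\|U-U'\|\qquad\text{for all }n\ge1.
\label{compare}
\end{equation}
The same holds when some spins are frozen.

Since the total flip rate is at most $L$, Cheeger's inequality \cite{LP} reads
\begin{equation}
E_1\ge\frac1{2L}\min_{0<\pi({\cal A})\le1/2}\Phi({\cal A})^2,\qquad
\Phi({\cal A})=\frac{{\cal E}(1_{\cal A})}{\pi({\cal A})} .
\label{cheeger}
\end{equation}

Finally, let $V^{(p)}=\sum_{i\le p<j}J_{ij}S_iS_j$ be the interaction across the cut at $p$. Exchanging the first $p$ spins of two configurations changes the sum of their energies by at most $4\|V^{(p)}\|$. The method of canonical paths \cite{LP,BKMP}, with spins flipped from left to right, therefore gives
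\begin{equation}
B_1\le4\max_p\|V^{(p)}\|+T\ln L .
\label{cut}
\end{equation}

\section{Bound on the collective barriers of a given sample}
\label{sec_bound}

In this section, the couplings are arbitrary fixed numbers, and probabilities refer to the spins.

\subsection{Free-energy of interaction between blocks}

Let $\pi_c$ be the Boltzmann measure of the isolated block $c$. It is invariant under the reversal of $c$. For two distinct blocks $c,c'$ of the same size, whose ranks along the line differ by $|c-c'|$, set
\begin{equation}
V_{cc'}=\sum_{i\in c,\,j\in c'}J_{ij}S_iS_j,\qquad \lambda_{cc'}=8(1+\ln L)\,|c-c'|,\qquad\text{so that }\sum_{c'}\frac1{\lambda_{cc'}}\le\frac14 .
\label{lambda}
\end{equation}
We define
\begin{equation}
X_{cc'}=\frac T{\lambda_{cc'}}\ln\sum_{S_c,S_{c'}}\pi_c(S_c)\pi_{c'}(S_{c'})\,e^{\beta\lambda_{cc'}V_{cc'}},\qquad X=\max_c\sum_{c'}X_{cc'},
\label{defX}
\end{equation}
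where the maximum is over the blocks of all sizes. By symmetry, $X_{cc'}$ is nonnegative and is unchanged if $V_{cc'}$ is replaced by $-V_{cc'}$. Our goal is the inequality
\begin{equation}
B_1\le(6N+9)K,\qquad K=2X+\vartheta,\qquad \vartheta=T\ln\frac2{\eta^2},\qquad\eta=\frac1{160L^3}.
\label{criterion}
\end{equation}

Set $B=(3N+4)K$. Suppose that there is a set ${\cal A}$ of configurations with
\begin{equation}
0<\pi({\cal A})\le\frac12,\qquad \Phi({\cal A})\le\frac{e^{-\beta B}}{16L}.
\label{trap}
\end{equation}
We will show that larger and larger blocks can be redrawn without leaving ${\cal A}$, and reach a contradiction at the size $L$. Eq. \ref{cheeger} then gives $B_1\le2B+T\ln(512L^3)$, which implies Eq. \ref{criterion}.

\subsection{Paths that redraw one block}

Draw $S$ from $\nu=\pi(\,\cdot\,|{\cal A})$. For each block $b$, draw independently a configuration $S^b$ from $\pi_b$. For an initial segment $I$ of $b$, with complement $\bar I$ in the whole sample, let $Z^I=(S^b_I,S_{\bar I})$. Its law is the product of marginals $P_I(Z)=\pi_b(Z_I)\nu(Z_{\bar I})$. As $I$ grows from $\emptyset$ to $b$, the configuration $Z^I$ moves from $S$ to $(S^b,S_{\bar b})$ by single flips. We call this path {\it tame} if
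\begin{equation}
\pi({\cal A})\,P_I(Z^I)\le e^{\beta B}\,\pi(Z^I)\qquad\text{for all }I .
\label{tame}
\end{equation}

A given flip $Z\to Z'$ can occur at only one step of the path. So the probability that the path is tame and makes this flip is at most $e^{\beta B}\min[\pi(Z),\pi(Z')]/\pi({\cal A})$. There are fewer than $2L$ blocks, hence
\begin{equation}
{\rm Prob}(\text{some tame path leaves }{\cal A})\le2Le^{\beta B}\Phi({\cal A})\le\frac18 .
\label{noexit}
\end{equation}

\subsection{Choice of a typical starting configuration}

We measure how far a block $c$ is from its own equilibrium by the excesses
\begin{equation}
\kappa_c=T\ln\frac{\nu(S_c|S_{\bar c})}{\pi_c(S_c)},\qquad
\kappa^b_c=T\ln\frac{\pi_b(S^b_c|S^b_{b\setminus c})}{\pi_c(S^b_c)}\quad(c\subset b).
\end{equation}
Fix $b$ and two distinct blocks $c,c'$ of the same size, and write $\lambda=\lambda_{cc'}$. Read the spins $y$ of $c$ either from $S$ or, if $c\subset b$, from $S^b$, and let $\kappa$ be the corresponding excess. Define $y'$ and $\kappa'$ in the same way for $c'$. Let $z$ denote all the other coordinates of $(S,S^b)$. Summing over $y$ and $y'$ shows that the two variables
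\begin{equation}
\frac{e^{\beta\lambda|V_{cc'}(y,y')|}}{2e^{\beta\lambda X_{cc'}}}\,\frac{\pi_c(y)\pi_{c'}(y')}{P(y,y'|z)}
\qquad\text{and}\qquad \frac{P(y'|z)}{P(y'|y,z)}
\end{equation}
have means at most one. Except with probability $2\eta$, both are at most $1/\eta$. Since $P(y,y'|z)=P(y|y',z)P(y'|z)$, their product then yields
\begin{equation}
|V_{cc'}(y,y')|\le X_{cc'}+\frac{\kappa+\kappa'+\vartheta}{\lambda_{cc'}} .
\label{pair}
\end{equation}

Next, let $I$ be a nonempty initial segment of $b$, with last site $i$. Consider the partition ${\cal P}$ of the sample into $N+1$ blocks made of $\{i\}$ and, for each larger block containing $i$, of its half that does not contain $i$. The segment $I$ is a union of blocks of ${\cal P}$. Let $q_I$ be the product of their measures $\pi_c$. By Markov's inequality again, except with probability $2\eta$,
\begin{equation}
q_I(S_I)\le\eta^{-1}\nu(S_I|S_{\bar I}),\qquad \pi_b(S^b_I)\le\eta^{-1}\pi_b(S_I^b|S^b_{b\setminus I}).
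\label{markov}
\end{equation}

Let ${\cal G}$ be the event that no tame path leaves ${\cal A}$, and that Eqs \ref{pair} and \ref{markov} hold for all possible choices. There are at most $8L^3$ and $2L^2$ choices respectively, so ${\rm Prob}({\cal G})\ge7/8-20L^3\eta=3/4$. From now on we {\it fix} a configuration $S\in{\cal A}$ such that ${\rm Prob}({\cal G}|S)\ge3/4$.

\subsection{Induction on the size of the blocks}

We prove by induction on $|b|$ that, on the event ${\cal G}$, the path of $b$ is tame. A tame path then stays in ${\cal A}$. Since $S^b$ is independent of $S$, this gives
\begin{equation}
\pi_b\{y:(y,S_{\bar b})\in{\cal A}\}\ge\frac34 .
\label{stay}
\end{equation}
We work on ${\cal G}$, and assume Eq. \ref{stay} for all blocks smaller than $b$.

{\it First step: the excesses are at most $K$.} For blocks of size one, they are at most $T\ln2\le K$. Consider a size $\ell<|b|$, and let $V_c=\sum_{c'}V_{cc'}$ for $|c|=\ell$. By the definition of $\nu$,
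\begin{equation}
e^{\beta\kappa_c}=\frac{e^{\beta V_c(S)}}{\sum_y\pi_c(y)\,1_{\cal A}(y,S_{\bar c})\,e^{\beta V_c(y,S_{\bar c})}}\le4e^{\beta V_c(S)} .
\label{local}
\end{equation}
Indeed, $V_c$ is odd in $y$, so it is nonnegative on a set of $\pi_c$-measure at least $1/2$, and Eq. \ref{stay} holds for $c$. Let $\kappa_*$ be the maximum of zero and of the $\kappa_c$ of size $\ell$. Eqs \ref{lambda}, \ref{pair} and \ref{local} give
\begin{equation}
\kappa_*\le X+\frac{2\kappa_*+\vartheta}4+T\ln4 .
\end{equation}
Since $\vartheta\ge4T\ln4$, we obtain $\kappa_*\le K$. The same argument inside the isolated block $b$, without the indicator of ${\cal A}$, gives $\kappa_c^b\le K$.

Inserting these bounds into Eq. \ref{pair}, we find for $|c|<|b|$ or $|c|=1$, and for any allowed reading of each term,
\begin{equation}
\sum_{c'}|V_{cc'}|\le X+\frac{2K+\vartheta}4\le K .
\label{row}
\end{equation}

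{\it Second step: the interactions along the path are small.} For $I\ne\emptyset$, let $V_I$ be the sum of the terms $J_{ij}S_iS_j$ that touch $I$ and join two different blocks of ${\cal P}$. Let $V_I^b$ be the part of $V_I$ that lies inside $b$.

For each pair of blocks of ${\cal P}$ contributing to $V_I$, call $c$ the smaller one, taking $c=\{i\}$ in case of equality. Then $c\subset b$, and $|c|<|b|$ or $|c|=1$. Cut the other block into blocks $c'$ of size $|c|$. On each of $c$ and $c'$, the configuration $Z^I$ coincides with $S$ or with $S^b$. There are at most $N+1$ blocks $c$, so Eq. \ref{row} gives
\begin{equation}
|V_I(S)|,\ |V_I(Z^I)|,\ |V_I^b(S^b)|\ \le\ (N+1)K .
\label{VI}
\end{equation}

{\it Third step: the path is tame.} Eq. \ref{tame} is obvious for $I=\emptyset$. Otherwise, we use
\begin{equation}
\pi({\cal A})\,\nu(S_{\bar I})=\frac{\pi(S)}{\nu(S_I|S_{\bar I})},\qquad
\frac{\pi(S)}{\pi(Z^I)}=\frac{q_I(S_I)}{q_I(S_I^b)}\,e^{\beta[V_I(S)-V_I(Z^I)]}
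\end{equation}
to write
\begin{equation}
\frac{\pi({\cal A})P_I(Z^I)}{\pi(Z^I)}=\frac{\pi_b(S^b_I)}{q_I(S_I^b)}\ \frac{q_I(S_I)}{\nu(S_I|S_{\bar I})}\ e^{\beta[V_I(S)-V_I(Z^I)]} .
\label{ratio}
\end{equation}
The mean of $V_I^b$ under $q_I$ vanishes, because the blocks can be reversed separately. Jensen's inequality thus gives $\pi_b(S^b_I|S^b_{b\setminus I})\le q_I(S_I^b)\,e^{\beta V_I^b(S^b)}$. With Eqs \ref{markov} and \ref{VI}, the ratio in Eq. \ref{ratio} is at most $\eta^{-2}e^{3\beta(N+1)K}\le e^{\beta B}$.

This completes the induction, including the case $|b|=1$, where no hypothesis was used. For the whole sample, Eq. \ref{stay} reads $\pi({\cal A})\ge3/4$. This contradicts Eq. \ref{trap}, and Eq. \ref{criterion} is proved.

\section{Collective barriers for L\'evy couplings}
\label{sec_capped}

Let $\bar U$ be the energy in which each width $a_e$ is replaced by
\begin{equation}
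\bar a_e=\min(a_e,R),\qquad R=\sqrt L .
\end{equation}
In this section we prove that, for every $\varepsilon>0$, w.h.p.
\begin{equation}
B_1(\bar U)\le L^{\gamma+\varepsilon}\qquad\text{for all }0<T\le T_0 .
\label{capped}
\end{equation}
We take $s\le2$ until subsection \ref{sub_large}, and estimate the quantity $X$ of Eq. \ref{defX} for $\bar U$. The annealed estimate of $X$ diverges as $T\to0$. To avoid this, we use the rigidity that the bonds inside each block provide.

\subsection{Short paths inside each block}

Give each bond the length $1/\alpha_e$, where $\alpha_e=\min(a_e,1)$. We use the binary construction known from long-range percolation \cite{BB,Biskup}. Fix a small $\delta>0$, and let $m$ be the smallest power of two with $m\ge L^\delta$.

Cut a block of size $\ell$ into blocks of size $\ell'=\max(1,\ell/m)$. By Eq. \ref{geom}, the bonds between any two of them have $\sum w_e\ge\ell'^2\ell^{-s}\ge m^{-2}$. By Eq. \ref{tails}, one of these bonds has $a_e>m^{-3}$, except with probability $\exp(-m^{3\mu-2}/C)\le e^{-m/C}$. W.h.p. this holds for all such pairs.

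The largest internal diameter $d_\ell$ of the blocks of size $\ell$ then satisfies $d_\ell\le2d_{\ell'}+m^3$ and $d_1=0$. So all these diameters are at most
\begin{equation}
M=2^{\lceil1/\delta\rceil}m^3\le CL^{3\delta}.
\label{diam}
\end{equation}

\subsection{Interaction between two blocks, uniformly in the temperature}

Fix widths for which this bound holds. Consider two blocks $c,c'$ of size $\ell$, and write $\lambda=\lambda_{cc'}$. With $F(H)=T\ln\sum_Se^{\beta H(S)}$, and with $-H_0$ the internal energy of the two blocks,
\begin{equation}
\lambda X_{cc'}=F(H_0+\lambda V_{cc'})-F(H_0).
\end{equation}
In each block, choose a root and a tree of shortest paths from this root. On the bonds of the two trees, write the coupling as $\alpha_eg'_e$ plus an independent Gaussian remainder. We condition on everything except the standard Gaussians $g'_e$ and the Gaussians of the bonds between $c$ and $c'$.

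For a random Boltzmann measure, define $\chi_{ij}=\beta\,\E[1-\langle S_iS_j\rangle^2]$. This is $2\beta$ times the probability that two replicas disagree on $S_iS_j$, so $\chi$ satisfies the triangle inequality. Suppose that the coupling of $(i,j)$ contains an independent Gaussian term $\alpha g$. Then $\langle S_iS_j\rangle=\tanh\beta(h+\alpha g)$ with $h$ independent of $g$, and
\begin{equation}
\chi_{ij}\le\frac1{\sqrt{2\pi}\,\alpha}\int\frac{\beta\,dx}{\cosh^2\beta x}\le\frac1\alpha .
\end{equation}
This elementary observation is also used in \cite{FPR}.

We now add an auxiliary Gaussian bond of width one between the two roots. Following the trees, we obtain
\begin{equation}
\chi_{ij}\le2M+1\le3M\qquad(i\in c,\ j\in c'),
\end{equation}
whatever other independent couplings are present. Call a bond between $c$ and $c'$ small if $\lambda M\bar a_e\le1$, and large otherwise. We pass from $\E F(H_0+\lambda V_{cc'})$ to $\E F(H_0)$ in four steps.

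(a) Removing the large bonds lowers $\E F$ by at most $\lambda\sum_{\rm large}\bar a_e$.

(b) Adding the auxiliary bond does not lower $\E F$, by convexity.

(c) Multiply the small bonds by $\sqrt u$. Gaussian integration by parts gives $\partial_u\E F=\frac12\lambda^2\sum_{\rm small}\bar a_e^2\chi_e$. So removing them lowers $\E F$ by at most $\frac32\lambda^2M\sum_{\rm small}\bar a_e^2$.

(d) Removing the auxiliary bond lowers $\E F$ by at most one.

Hence
\begin{equation}
\E X_{cc'}\le\frac32Y_{cc'}+\frac1\lambda,\qquad Y_{cc'}=\sum_{i\in c,\,j\in c'}\min(\bar a_{ij},\lambda M\bar a_{ij}^2).
\end{equation}
The derivative of $X_{cc'}$ with respect to each $g'_e$ is at most $2/\lambda$ in modulus. With respect to the Gaussian of a bond between the blocks, it is at most $\bar a_e$. Using $\sqrt v\le\lambda Mv+1/\lambda$ for the sum $v$ of the small $\bar a_e^2$, we see that the Lipschitz constant is at most $\sqrt{8\ell}/\lambda+Y_{cc'}+1/\lambda$.

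Moreover $\partial F/\partial T$ is an entropy, so $|\partial_T(\lambda X_{cc'})|\le L$. It is therefore enough to apply Gaussian concentration on a grid of temperatures of mesh $1/L$. We conclude that w.h.p., for all pairs of blocks and all $0<T\le T_0$,
\begin{equation}
X_{cc'}\le C\ln L\left(Y_{cc'}+\frac{\sqrt L}{\lambda_{cc'}}\right).
\label{XY}
\end{equation}

\subsection{Summation over the blocks}

We now average over the widths, keeping the deterministic value $M$ of Eq. \ref{diam}. Since $1<\mu<2$, Eq. \ref{tails} gives
\begin{equation}
\E\min(a_e,\lambda Ma_e^2)\le Cw_e(\lambda M)^{\mu-1}\le Cw_e\lambda M .
\end{equation}
At most $2\min(r,\ell)$ bonds with $|i-j|=r$ leave a block $c$ of size $\ell$, and for them $|c-c'|\le1+r/\ell$. As $\min(r,\ell)(1+r/\ell)\le2r$, we get
\begin{equation}
\E\sum_{c'}Y_{cc'}\le CM\ln L\sum_{r=1}^Lr^{1-s}\le CML^{2-s}\ln^2L .
\end{equation}
The sum $\sum_{c'}Y_{cc'}$ consists of independent terms in $[0,R]$. By Eqs \ref{chernoff}, \ref{lambda} and \ref{XY}, w.h.p.
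\begin{equation}
X\le C\left(L^{2-s+3\delta}+\sqrt L\right)\ln^3L .
\end{equation}
Taking $\delta=\varepsilon/4$ and using Eq. \ref{criterion} proves Eq. \ref{capped} for $s\le2$.

\subsection{Region $s>2$ of negative droplet exponent}
\label{sub_large}

Here Eq. \ref{cut} is sufficient. For a given cut, Eq. \ref{supnorm} and Gaussian concentration give $\|V^{(p)}\|\le(2+\ln L)\sum_iy_i$, where the $y_i$ are built from the widths $\bar a_e$ that cross the cut. By Eq. \ref{stable}, a site at distance $r$ from the cut has $\E y_i\le Cr^{-1/\mu}$. Hence $\sum_i\E y_i\le CL^{1-1/\mu}\le C\sqrt L$.

Eq. \ref{chernoff} applied to the sums $\sum_j\bar a_{ij}^2$, whose means are at most $CR^{2-\mu}$, shows that w.h.p. all the $y_i$ are at most $2R\ln L$. On each side of the cut, the variables $\min(y_i,2R\ln L)$ are independent. A second use of Eq. \ref{chernoff} gives $\sum_iy_i\le C\sqrt L\ln^3L$ for all cuts, which proves Eq. \ref{capped}.

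\section{Hierarchy of relaxation times in each sample}
\label{sec_hierarchy}

\subsection{Decoupling of the strong bonds}

Call a bond {\it strong} if $a_e>R$, and let $\Sigma$ be the set of the ends of the strong bonds. By Eq. \ref{tails}, $\E|\Sigma|\le CLR^{-\mu}$. The mean number of pairs of strong bonds with a common end is at most $CLR^{-2\mu}=CL^{1-\mu}$. So w.h.p. the strong bonds form disjoint dimers, and
\begin{equation}
U=U_{\rm dimers}+U_{\rm bulk}-V_\Sigma .
\label{split}
\end{equation}
Here $U_{\rm bulk}$ involves only the spins outside $\Sigma$, and $V_\Sigma$ contains the bonds that touch $\Sigma$ without being strong.

Given the set of strong bonds, the other widths are independent, and stochastically smaller than without conditioning. The bonds of $V_\Sigma$ have $\sum w_e\le C|\Sigma|$. Eqs \ref{stable} and \ref{supnorm}, with the concavity of $x^{1/\mu}$, give
\begin{equation}
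\E\|V_\Sigma\|\le CL\left(\frac{\E|\Sigma|}L\right)^{1/\mu}\le C\frac LR=C\sqrt L .
\end{equation}
Thus w.h.p. $\|V_\Sigma\|\le\sqrt L\ln L$.

The energy $\bar U$ has the same decomposition, with the same $U_{\rm bulk}$ and $V_\Sigma$. The eigenvalues of the bulk are among those of the system with $V_\Sigma$ removed. So Eq. \ref{compare} yields
\begin{equation}
B_1(U_{\rm bulk})\le B_1(\bar U)+2\|V_\Sigma\| .
\label{bulk}
\end{equation}

\subsection{Barriers of all the relaxation times}

Let $J^*_1\ge J^*_2\ge\dots$ be the moduli of the strong couplings, followed by zeros, and let $x_p=e^{-2\beta J^*_p}$. W.h.p. all the $|g_e|$ are at most $\ln L$, so that
\begin{equation}
J_k^*\le J_{(k)}\le\max(J_k^*,R\ln L).
\label{lists}
\end{equation}
The $p$-th dimer alone has the four eigenvalues $0$, $2x_p$, $2$ and $2+2x_p$. For $U_{\rm dimers}+U_{\rm bulk}$, the dimers and the bulk evolve independently, so their eigenvalues add up. Each eigenvalue is therefore either a sum of distinct numbers $2x_p$, or at least $E_*=\min[1,E_1(U_{\rm bulk})]$.

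It follows that at most $2^{k-1}$ eigenvalues lie below $\min(x_k,E_*)$. Also, at least $2^k$ eigenvalues are at most $2Lx_k$: use the first $k$ dimers if they exist, and otherwise note that $x_k=1$. For $2^{k-1}\le n<2^k$, we thus have
\begin{equation}
2J_k^*-T\ln(2L)\le B_n(U_{\rm dimers}+U_{\rm bulk})\le\max\left[2J_k^*,B_1(U_{\rm bulk})\right].
\end{equation}
Restoring $V_\Sigma$ changes each barrier by at most $2\|V_\Sigma\|$. With Eqs \ref{bulk}, \ref{lists} and \ref{capped}, the last one used with $\varepsilon/2$, this proves statement (i).

\subsection{Exact prefactors of the slowest relaxation times}

Assume Eq. \ref{region} and fix $k$. Let $D=L^{\gamma+\varepsilon}$ with $\gamma+\varepsilon<1/\mu$. We work on the event where the previous estimates hold, together with Eq. \ref{spacing} for $p\le k+1$. The $k+1$ largest couplings are then strong bonds. Eq. \ref{rho} is a formula of Eyring-Kramers type \cite{BEGK}, related to the transition rates of \cite{GG}. We prove it by matching lower and upper bounds.

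By Eq. \ref{split}, $\pi$ agrees with the decoupled measure up to a factor $e^{O(\beta D)}$. Hence
\begin{equation}
\pi(\tau,f=\pm1)=e^{O(\beta D)},\qquad {\rm Var}_{\pi_\tau}(f)=e^{O(\beta D)},\qquad\rho_\tau=x_k\,e^{O(\beta D)} .
\label{orders}
\end{equation}

{\it Lower bound.} Let ${\cal H}_\tau$ describe the dynamics with the $k-1$ chosen spins frozen at $\tau$. A dimer with one frozen spin has the eigenvalues $0$ and $1+x_p$. The counting of the previous subsection therefore shows that the spectrum of ${\cal H}_\tau$ consists of $0$, of its gap $e_\tau$, and of eigenvalues larger than $e'=x_{k+1}e^{-C\beta D}$.

Let $\phi_\tau$ be the function $f$, centered and normalized in $L^2(\pi_\tau)$. The $k$-th bond is violated exactly when $f=0$. In such a configuration, both flips of the dimer lower the energy, so they have rate one, and they lead to $f=1$ and $f=-1$. This has two consequences. First, Eq. \ref{dirichlet} gives $\langle\phi_\tau,{\cal H}_\tau\phi_\tau\rangle=\rho_\tau$ exactly. Second, ${\cal H}_\tau f$ vanishes where $f=0$. Elsewhere $|{\cal H}_\tau f|\le x_ke^{C\beta D}$. Expanding $\phi_\tau$ on the eigenvectors, we get
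\begin{equation}
e_\tau\le\rho_\tau\le e_\tau+\frac{\pi_\tau[({\cal H}_\tau\phi_\tau)^2]}{e'}\le e_\tau+\rho_\tau\,\frac{x_k}{x_{k+1}}\,e^{C\beta D}.
\label{temple}
\end{equation}
Freezing spins only removes terms from Eq. \ref{dirichlet}. The frozen dynamics, summed over $\tau$, has $2^{k-1}$ zero eigenvalues, followed by the $e_\tau$ since $e_\tau<e'$. So the $E_n$ with $2^{k-1}\le n<2^k$ are at least the ordered $e_\tau$.

{\it Upper bound.} We use as test functions the $2^k$ orthogonal functions $1_\tau$ and $1_\tau\phi_\tau$, where $1_\tau$ is the indicator of the sector $\tau$. They diagonalize the quadratic form of the frozen dynamics, with Rayleigh quotients $0$ and $\rho_\tau$.

Any linear combination $h$ is affine in $f$ at fixed $\tau$. So Eq. \ref{orders} gives $\max h^2\le e^{C\beta D}\pi(h^2)$. Each flip of the $p$-th chosen spin starts or ends in a configuration where the $p$-th bond is violated, and these configurations have total weight at most $x_pe^{C\beta D}$. Restoring these flips thus adds at most $x_{k-1}e^{C\beta D}\pi(h^2)$ to ${\cal E}(h)$, and nothing if $k=1$. By the min-max principle, the $E_n$ exceed the ordered $\rho_\tau$ by at most $x_{k-1}e^{C\beta D}$.

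By Eq. \ref{spacing}, the ratios $x_{k-1}/x_k$ and $x_k/x_{k+1}$ are at most $\exp(-2\beta L^{1/\mu}/\ln L)$, whereas $D\ll L^{1/\mu}/\ln L$. This proves statement (ii).

For $k=1$, the result takes the simple form
\begin{equation}
t_1\simeq\frac12\,e^{2\beta|J^{\rm eff}|},\qquad\tanh(\beta J^{\rm eff})=\langle S_iS_j\rangle ,
\end{equation}
where $(i,j)$ is the strongest bond. This is the two-spin formula on which the renormalization of \cite{M14} is built, with the bare coupling replaced by the exact static effective coupling.

\section{Statistics of the barriers}
\label{sec_stat}

\subsection{Limit laws}

In the region of Eq. \ref{region}, the errors in Eq. \ref{main} are negligible with respect to $\Gamma_L$. So the rescaled barriers $B_1/\Gamma_L,B_2/\Gamma_L,B_4/\Gamma_L,\dots$ converge jointly to the ordered points of the Poisson process of intensity $2A_\mu x^{-1-\mu}dx$. The $k$-th point lies below $x$ when fewer than $k$ points lie above $x$, which is Eq. \ref{law}. In particular, the largest barrier follows the Fr\'echet law
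\begin{equation}
\Prob(B_1\le x\Gamma_L)\to\exp\left(-\frac{2A_\mu}{\mu\,x^\mu}\right).
\end{equation}
Summing the $w_{ij}$ gives
\begin{equation}
\Gamma_L^{\rm chain}\simeq2\,[\zeta(\mu\sigma)L]^{1/\mu},\qquad
\Gamma_L^{\rm Dyson}\simeq\frac{2^{1-1/\mu}}{(1-2^{1-\mu\sigma})^{1/\mu}}\,L^{1/\mu}.
\end{equation}
The second value coincides with the scale found in \cite{M14} for the tail of the renormalized distribution.

\subsection{Size of the correction to the bare barrier}

Remove the $k$ strongest bonds and fix their ends to the values $\omega$. Let $G(\omega)$ be $T$ times the logarithm of the resulting partition function, and let $Q=\max G-\min G$. Up to a factor $e^{\pm\beta Q}$, the law of $\omega$ under $\pi$ is that of $k$ isolated dimers. For isolated dimers, Eq. \ref{rho} gives $2x_k$. Hence
\begin{equation}
\left|T\ln\frac{\rho_\tau}2+2J_{(k)}\right|\le2Q .
\end{equation}

Let $\omega'$ differ from $\omega$ at the single site $i$. Then $G(\omega')$ is obtained from $G(\omega)$ by reversing the signs of the remaining couplings $J_{ij}$ of this site. Given all the moduli, these signs are independent and symmetric. On averaging over them, $G(\omega)$ and $G(\omega')$ therefore have the same mean. By the Efron-Stein inequality \cite{BLM}, each has variance at most $\sum_jJ_{ij}^2$.

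Given the positions and moduli of the $k$ strongest bonds, the other moduli are independent, and stochastically smaller than without conditioning. So Eq. \ref{stable} gives $\E|G(\omega)-G(\omega')|\le2\E(\sum_jJ_{ij}^2)^{1/2}\le C$. Thus $\E Q$ is bounded uniformly in $L$ and $T$. With statement (ii), this completes the proof of statement (iii).

\subsection{Short-ranged L\'evy spin-glass}

Consider nearest-neighbor L\'evy couplings on a cube of $L^d$ spins, with $d\ge2$ and free boundary conditions. Apart from Eq. \ref{capped}, the arguments of sections \ref{sec_hierarchy} and \ref{sec_stat} only require that the sums $\sum_jw_{ij}$ be bounded, and that their total be of the order of the number of spins. They thus apply with $L$ replaced by $L^d$, and $R=L^{d/2}\le L^{d-1}$.

In the lexicographic order, each cut contains at most $dL^{d-1}$ bonds. By Eq. \ref{chernoff}, w.h.p. $\sum\bar a_e\le CL^{d-1}\ln^2L$ on every cut. Eq. \ref{cut} then gives $B_1(\bar U)\le L^{d-1+\varepsilon}$, so Eq. \ref{main} holds with errors $L^{d-1+\varepsilon}$. Statements (ii) and (iii) follow whenever $d-1<d/\mu$, with $\Gamma_L\simeq2(dL^d)^{1/\mu}$. Therefore
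\begin{equation}
\psi^{SR}=\frac d\mu\qquad\text{for }1<\mu<\frac d{d-1}.
\end{equation}
In dimension two, this proves the conjecture of \cite{M14} for all $1<\mu<2$.

\section{Conclusion}
\label{sec_conclusion}

For the long-ranged L\'evy spin-glass with $\sigma>\sigma_*=2/\mu-1/\mu^2$, we have shown that the slow relaxation times are organized by the strength of the bonds. The $k$-th strongest bond produces $2^{k-1}$ of them, one for each state of the stronger dimers, and each is given by the static formula of Eq. \ref{rho}. The exponent $\psi=1/\mu$ of \cite{M14} is thus exact in this region. It holds at every temperature, and also when the droplet exponent is negative, a case left open in \cite{M14}.

We have not determined $\psi$ in the remaining window $1/\mu<\sigma<\sigma_*$, where Eq. \ref{main} only gives $1/\mu\le\psi\le2-\mu\sigma$. At $\sigma=\sigma_*$ it gives $\psi=1/\mu$, but not the limit law. The scale $L^{2-\mu\sigma}$ is the number of couplings of order one between the two halves of the sample. If the collective barriers really reach this scale at low temperature, the prediction $\psi=1/\mu$ must fail below $\sigma_*$. Deciding this requires a lower bound, which the present method does not provide. The Gaussian case $\mu=2$, where no bond is dominant, has not been treated here.

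\end{document}
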